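\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{thma}{{\bf Theorem A}}
\newtheorem*{thmb}{{\bf Theorem B}}
\newtheorem*{examplea}{{\bf Example A}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The radius of the Coleman family through the critical Eisenstein series of weight 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
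\maketitle

\begin{abstract}
Let $p\ge5$ and $\ell\ne p$ be primes. The eigencurve $\C(\ell)$ is known to be smooth and \'etale over the weight space at $E_2^{crit_p}$. We find the largest disc of weights to which the resulting family extends, for all $\ell$ outside an explicit set of density $1/(p^2(p-1))$, and we bound its radius above and below for every $\ell$. The answer involves Mazur's Eisenstein Hecke algebra. For $\ell$ outside a set of density $1/(p(p-1))$, we also show that $\C(\ell)$ is smooth along the whole slope one Eisenstein locus over the closed unit disc of weights, and that this locus is a disc with holes.
\end{abstract}
\tableofcontents

\section{Introduction}

The eigencurve of Coleman--Mazur \cite{CM} and Buzzard \cite{Bu07} interpolates the overconvergent eigenforms of finite slope. Fix primes $p\geq5$ and $\ell\neq p$. Let $\C(\ell)$ be the reduced eigencurve of tame level $\Gamma_0(\ell)$, built from $U_p$ and the $T_q$ for primes $q\nmid\ell p$. Let $x=E_2^{crit_p}$ be its point of weight $2$ with $T_q=1+q$ and $U_p=p$.

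Bella\"iche and Chenevier \cite{BC06} proved smoothness at the critical Eisenstein points of tame level one, and Bella\"iche \cite{Be} extended this to other levels. Majumdar \cite[Theorem A]{Maj} proved that $\C(\ell)$ is smooth and \'etale over the weight space at $x$. So the weight map has a unique section through $x$, a Coleman family, over a sufficiently small disc. His theorem does not say how small. For families in general, upper bounds for the radius are due to Bergdall \cite{Ber} and Ghate--Kumar \cite{GK}, and examples were studied numerically in \cite{CST}. We know of no earlier determination of the radius at $x$.

Normalize the valuation by $v(p)=1$. The weight $k=2+s$ means the character $\alpha\mapsto\alpha^2\langle\alpha\rangle^s$ of $\Z_p^\times$. Let $r$ be the infimum of the rational numbers $r'$ such that the section through $x$ extends to the disc $v(s)\ge r'$. Thus the family has radius $p^{-r}$. Put
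\[
\nu=v(\ell-1),\qquad m=v(\ell^{p-1}-1),
\]
so that $\nu$ is $0$ or $m$. Let $X$ be the locus in the $\ell$-new components of $\C(\ell)$ where
\[
v(s)\ge0,\qquad v(U_p)=1,\qquad T_q\equiv1+q\ \ (q\nmid\ell p),\qquad U_\ell\equiv1 .
\]
Congruences without a modulus are taken modulo the maximal ideal of $\overline\Z_p$. Let
\[
\mu=\max_{x'}\ \min_q\ v(T_q(x')-1-q),
\]
where $x'$ runs over the weight $2$ points of $X$ other than $x$, if there are any.

A newform will mean a normalized cuspidal newform on $\Gamma_0(\ell)$ with coefficients in $\overline\Q_p$. Let $n_2$ be the number of newforms of weight $2$ with $a_q\equiv1+q$ and $a_\ell\equiv1$. This is the rank of Mazur's cuspidal Eisenstein Hecke algebra \cite{Maz}. Let $n_0$ be the number of newforms of weight $p-1$ with $qa_q\equiv1+q$ and $\ell a_\ell\equiv1$. Put $n=1+n_2+n_0$.

The group $H^1(\Z[1/p],\F_p(-1))$ has order $p$, and a nonzero class cuts out an extension $K/\Q(\mu_p)$ of degree $p$. We call $\ell$ \emph{exceptional} if it splits completely in $K$.

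\begin{thma}\leavevmode
\begin{enumerate}
\item[(i)] If $m=1$, and either $\nu=0$ or $\ell$ is exceptional, then $r=0$.
\item[(ii)] If $\ell$ is not exceptional and $\nu+m\geq2$, then
\[ r=\nu+m-2+\mu .\]
When $\nu+m=2$, this says $r=1/(n-1)$.
\item[(iii)] For every $\ell$ we have $m-2<r\le3m-2$.
\end{enumerate}
In cases (i) and (ii) the family exists over the open disc $v(s)>r$, the curve $\C(\ell)$ is \'etale over the weight space at each of its points, and it does not extend to the closed disc.
\end{thma}

This is proved in Theorems \ref{radius} and \ref{bounds}. For instance, if $p$ exactly divides $\ell-1$ and $\ell$ is not exceptional, the radius is $p^{-1/n_2}$, so it determines Mazur's rank. The value of $r$ is left open only for exceptional $\ell\equiv1\pmod{p^2}$, a set of primes of density $1/(p^2(p-1))$. We do not treat $p=2,3$.

The formula in (ii) comes from a global form of the smoothness theorem.

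\begin{thmb}
Suppose that $\ell$ is not exceptional. Then $X$ is an affinoid open of $\C(\ell)$, finite flat of degree $n$ over $\{|k-1|=1\}$, and
\[
X\cong\{Y:\ |Y^n+\beta p|=|p|\}
\]
for some $\beta\in\Z_p^\times$. In particular $\C(\ell)$ is smooth at every point of $X$, and $X$ is geometrically connected.
\end{thmb}

This is Theorem \ref{smooth}. It implies that $E_2^{crit_p}$ lies on the same irreducible component as the critical refinements of all of Mazur's Eisenstein newforms. It also produces newforms with totally ramified coefficient fields (Corollary \ref{fields}).

The proof does not use a deformation ring. We first show that $U_p$ is divisible by $p$ on a suitable lattice of quaternionic forms, which isolates the slope one part integrally. We then take the characteristic polynomial $F(Y,s)$ of a single Hecke operator on this part. Its derivative $\partial_sF(0,0)$ is, up to sign, the product of the indices of the Eisenstein ideals in weights $2$ and $0$ and a first derivative of the family. We show that this product has valuation exactly $1$, and that determines the curve. The Galois arguments use the method of Mazur--Wiles as presented in \cite{BC06}, and the treatment of inertia at $\ell$ follows Calegari--Emerton \cite{CE}. The special role of $k\equiv1\pmod p$ in slope one was already visible in the local results of \cite{BGR}.

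\begin{examplea}
For $p=5$ and $\ell=2,\,7,\,11,\,31$, the Coleman family through $E_2^{crit_p}$ has radius $1,\ 5^{-1},\ 5^{-1},\ 5^{-1/2}$ respectively.
\end{examplea}

\section{Smoothness of the eigencurve along the slope one Eisenstein locus}

Let $G=G_{\Q,\ell p}$, let $\epsilon$ be the cyclotomic character, and let $\omega=\epsilon\bmod p$. Frobenius elements are arithmetic. Over $v(s)\ge0$ we twist the pseudocharacter of $\C(\ell)$ to have determinant $\epsilon$, and call the result $T$. Thus $T(\mathrm{Fr}_q)=\langle q\rangle^{-s/2}T_q$.

We shall often use a consequence of theorems of Deligne and Fontaine.

\begin{lem}[{\cite[Theorems 2.5, 2.6]{Ed}}]\label{DF}
Let $f$ be a newform of weight $2\le k\le p+1$ with $\bar\rho_f|_{G_{\Q_p}}$ reducible. Then $f$ is ordinary, and one constituent of $\bar\rho_f|_{G_{\Q_p}}$ is the unramified character sending Frobenius to $a_p(f)$.
\end{lem}

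We now recall quaternionic forms \cite{Bu04}. Let $Q$ be the definite quaternion algebra of discriminant $\ell$. Let $\Iw\subset GL_2(\Z_p)$ be the upper Iwahori subgroup. Let $\Sigma$ be the monoid of $\gamma=\mat abcd\in M_2(\Z_p)$ with $p\mid c$, $p\nmid d$ and $\det\gamma\neq0$. For a right $\Z_p[\Sigma]$-module $E$, let $S(E)$ be the module of functions
\[
f:Q^\times\backslash(Q\otimes\mathbb A_f)^\times\to E,\qquad f(gh)=f(g)|h_p,
\]
where $h$ runs over a compact open subgroup equal to $\Iw$ at $p$ and maximal elsewhere. The stabilizers have order dividing $24$, so $S$ is exact and commutes with base change. The algebra $\mathcal H=\Z_p[T_q,U_\ell,U_p]$ acts on $S(E)$, with
\[
(U_pf)(g)=\sum_{i=0}^{p-1}f(g\gamma_i^{-1})|\gamma_i,\qquad \gamma_i=\mat p0{pi}1 .
\]
Put $R=\Z_p\langle s\rangle$ and $\A=R\langle z\rangle$, with the action
\[
(h|\gamma)(z)=\langle cz+d\rangle^s\,h\Big(\frac{az+b}{cz+d}\Big).
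\]
By Chenevier \cite{Ch}, the eigencurve attached to $S(\A)[1/p]$ is reduced and is the union of the $\ell$-new components of $\C(\ell)$ over $v(s)\geq0$. On it $U_\ell=\pm\langle\ell\rangle^{s/2}$. The constant function at $s=0$ gives the point $x$.

On $\A/p=\F_p[z]\otimes\F_p[s]$ the action is $h\mapsto h((az+b)/d)$. It preserves the space $P_j\subset\F_p[z]$ of polynomials of degree at most $j$. For $j\geq1$ the quotient $P_j/P_{j-1}$ depends only on $j$ modulo $p-1$, so only finitely many maximal ideals of $\mathcal H$ occur in $S(\A)/p$. One of them is
\[
\mathfrak m=(p,\ T_q-1-q,\ U_\ell-1,\ U_p).
\]
Choose $h\in1+\mathfrak m$ lying in all the others. It acts locally finitely on each $S(\A)/p^i$, so the pointwise limit $e=\lim h^{j!}$ exists. It is the projector onto the $\mathfrak m$-part. The points of $X$ are the eigensystems of slope one in $eS(\A)$.

\begin{lem}\label{count}
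The space $eS(\Q_p)$ is the direct sum of the constants and a space $V_2$ of dimension $n_2$, which corresponds to the critical refinements of the newforms counted by $n_2$. Moreover $N:=eS(P_1)$ has dimension $n$, and $eS(P_2)=N$.
\end{lem}

\begin{proof}
Weight $2$ forms that are new at $p$ have $U_p=\pm1$. So the first claim follows from the Jacquet--Langlands correspondence and Lemma \ref{DF}.

Let $j=1,2$. The operator $U_p$ kills $S(P_j/P_{j-1})$. The induction of $P_j/P_{j-1}$ to $GL_2(\Z_p)$ has constituents $\Sym^{2j}\otimes\det^{-j}$ and $\Sym^{p-1-2j}\otimes\det^j$. The eigensystems with coefficients in $\Sym^i\otimes\det^b$, counted with multiplicity, are the reductions of $(q^ba_q(f),\ell^ba_\ell(f))$. Here $f$ runs over the newforms of weight $i+2$, together with the constant function if $i=0$. If such a system belongs to $\mathfrak m$, then $\bar\rho_f^{ss}=\omega^{-b}\oplus\omega^{1-b}$. By Lemma \ref{DF}, or directly for the constant function, $b\equiv0$ or $1\pmod{p-1}$. Since $p\geq5$, only $\Sym^{p-3}\otimes\det$ contributes, and it contributes $n_0$.
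\end{proof}

The next lemma is what rules out slopes between $0$ and $1$.

\begin{lem}\label{kill}
$U_pN=0$.
\end{lem}

\begin{proof}
Put $w=\mat01p0$, which normalizes $\Iw$, and $h_i=w\gamma_i^{-1}=\mat{-i}110$. For $\psi$ in $S(\Z_p)$ or $S(\F_p)$ define
\[
(J\psi)(g)=(U_p\psi)(gw)=\sum_i\psi(gh_i).
\]
Then $1+J$ is the sum over $GL_2(\Z_p)/\Iw$, so $(J+1)(J-p)=0$. Hence $pJ^{-1}$, and therefore $pU_p^{-1}$, preserves $S(\Z_p)$. By Lemma \ref{count}, $pU_p^{-1}$ has unit eigenvalues on $eS(\Z_p)$, so it is invertible there. It follows that $U_p\,eS(\F_p)=0$. It remains to show that $U_pS(P_1)\subset U_pS(\F_p)$.

Let $f\in S(P_1)$ and put $\psi(g)=(U_pf)(gw)=\sum_if(gh_i)(0)$. Then $\psi\in S(\F_p)$. Fix $g$. For $h\in GL_2(\Z_p)$, the value $f(gh)(0)$ depends only on the pair $(h\infty,h0)$ of distinct points of $\mathbb P^1(\F_p)$. Call it $\Phi(h\infty,h0)$. The sum over $\F_p$ of a polynomial of degree at most one is zero, so $\sum_{b\ne a}\Phi(a,b)=0$ for each $a$. On the other hand $\psi(gh)=\sum_{a\neq h\infty}\Phi(a,h\infty)$. Summing over $h\in GL_2(\Z_p)/\Iw$ gives $(1+J)\psi=0$, that is, $U_pf=-U_p\psi$.
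\end{proof}

Let $V_0$ be the ordinary subspace of the quaternionic forms of weight $0$ on which $qT_q\equiv1+q$ and $\ell U_\ell\equiv1$. We let $T_q,U_\ell,U_p$ act on it as $qT_q,\ell U_\ell,pU_p$. By Hida theory \cite{Hi}, its dimension can be computed in weight $p-1$, where ordinary forms are classical and old at $p$. Thus $\dim V_0=n_0$ by Lemma \ref{DF}.

\begin{prop}\label{module}
There is a polynomial $\delta\in\F_p[s]$ of degree at most $n$, with $\delta(0)\ne0$ and $\delta(-1)=0$, for which the following holds. Let $R'$ be the $p$-adic completion of the ring obtained from $R$ by inverting a lift of $\delta$, and let $\Omega=\mathrm{Sp}\,R'[1/p]$. There is a Hecke module $M$, free of rank $n$ over $R'$, such that $X|_\Omega$ is the spectrum of the Hecke algebra of $M[1/p]$, and:
\begin{enumerate}
\item[(a)] $U_p/p$ preserves $M$, and its determinant is $\delta$ modulo $p$;
\item[(b)] in some basis of $M$, all $T(g)$ have entries in the ring $\Z_p+ps\Z_p+p^2R'$;
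\item[(c)] there is a Hecke equivariant exact sequence
\[0\to\Q_p\oplus V_2\to(M/sM)[1/p]\to V_0\to0.\]
\end{enumerate}
Furthermore $X$ has no point with $v(1+s)>0$.
\end{prop}

\begin{proof}
The lattices
\[
\A_2=R+Rz+Rz^2+p\A,\qquad \A_1=R+Rz+p\A_2
\]
are $\Sigma$-stable. Put $L=eS(\A)$ and $L_i=eS(\A_i)$, so that $L_1/pL_2=N[s]$. Since $v(p^j/j!)\ge\min(j,3)$, we have
\[
\A|\gamma_i\subset R+pRz+p^2Rz^2+p^3\A .
\]
The intersection of the right side with $p\A$ is $p\A_1$. Lemmas \ref{count} and \ref{kill} give $U_pL_2\subset pL$. Therefore $U':=U_p/p$ maps $L_2$ into $L_1$. The Fredholm determinant of $U'$ on $L_2$ is then congruent modulo $p$ to that of $U'$ on $N[s]$. Define $\delta=\det(U'\mid N[s])$.

At $s=0$, the derivative $d/dz$ maps forms of weight $2$ to forms of weight $0$, twisted as above, with kernel $S(\Q_p)$. It is surjective on finite slope parts, because finite slope forms have values converging on a disc of radius greater than $1$ (see \cite[\S7]{Bu04}). So the slope one part of $(L/sL)[1/p]$ is an extension as in (c). It has dimension $n$, whence $\delta(0)\neq0$.

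At $s=p-1$, a form of slope one would be classical of weight $p+1$. Forms new at $p$ have slope $(p-1)/2>1$. Old forms with reducible $\bar\rho$ have slope $0$ or $p$, by Lemma \ref{DF}. So the Fredholm determinant of $U'$ is $1$ modulo $(p,1+s)$. This gives $\delta(-1)=0$ and the last assertion.

Extend scalars to $R'$ and complete. Then $U'$ maps $L_2/pL_2$ onto $N\otimes R'/p$ and is bijective on that submodule. By induction on $i$, each $L_2/p^iL_2$ is the direct sum of a part where $U'$ is bijective and a part where it is nilpotent. Let $M$ be the inverse limit of the bijective parts. It is a direct summand of $L_2$ with $M/pM=N\otimes R'/p$, so it is free of rank $n$, and it is the slope one part. This proves the description of $X|_\Omega$, as well as (a) and (c).

It remains to prove (b) and to bound $\deg\delta$. Put $R_0=\Z_p+ps\Z_p+p^2R'$. As
\[
\langle cz+d\rangle^s\equiv1+s\log\langle cz+d\rangle\pmod{p^2},
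\]
the series with coefficients in $R_0$ form a $\Sigma$-stable $\Z_p$-module. Lift a basis of $N$ to elements $f_1,\dots,f_n\in L_1$ with coefficients in $R_0$. If $f\in L$ and $pf$ has coefficients in $R_0$, then $f\bmod p$ has degree at most one in $s$. Taking $f=U'f_i$ gives $\deg\delta\le n$.

Since $eS(P_2)=N$, the module $L_1/p^2L$ is free over $R'/p^2$, and any lift of a basis of $N\otimes R'/p$ is a basis of it. As $M=U'M\subset L_1$, we get $M/p^2M\cong L_1/p^2L$. Now $T(\mathrm{Fr}_q)f_i$ has coefficients in $R_0$. After subtracting a $\Z_p$-combination of the $f_j$, it has the form $pf$, where $f\bmod p$ lies in $N+sN$. So the matrix of $T(\mathrm{Fr}_q)$ in the basis $(f_i)$ has entries in $R_0$ modulo $p^2$. Continuity and Chebotarev's theorem give (b).
\end{proof}

We turn to the Galois side. By Herbrand's theorem and $B_2=1/6$, the $\omega^{-1}$-part of the $p$-class group of $\Q(\mu_p)$ is trivial. So $H^1(\Z[1/p],\F_p(-1))$ injects into $H^1(\Q_p,\F_p(-1))$, which has order $p$. The Euler characteristic formulas then show that this map is bijective and that both $H^2$ vanish. Hence
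\[
H^1(\Z[1/p],\Z_p(-1))\xrightarrow{\ \sim\ }H^1(\Q_p,\Z_p(-1))\cong\Z_p .
\]
We make the following choices.
\begin{itemize}
\item $\sigma$ lies in a pro-$2$ subgroup of inertia at $p$ and has $\epsilon(\sigma)=-1$. Its eigenvalues are $\pm1$ in every representation below.
\item $c$ is a cocycle generating the group above, with $c(\sigma)=0$.
\item $g_0\in\ker\epsilon$ has $c(g_0)\in\Z_p^\times$. It exists because $H^1(\Z_p^\times,\F_p(-1))=0$.
\item $\phi$ is a Frobenius element at $\ell$, and $\tau$ is an element of inertia at $\ell$ generating its pro-$p$ quotient.
\end{itemize}
A cocycle with values in an odd Tate twist is determined by its class once it vanishes at $\sigma$. The prime $\ell$ is exceptional if and only if $\nu>0$ and $p\mid c(\phi)$. Define
\[
y_g=T(g\tau)-T(g),\qquad
y=\begin{cases}y_{g_0}&\text{if }\nu=0,\\ y_\sigma&\text{if }\nu>0.\end{cases}
\]
Each $y_g$ vanishes on the components of $\C(\ell)$ that are not $\ell$-new, since $T$ is unramified at $\ell$ there.

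Consider a family $\rho=\mat ABCD$ with trace $T$ whose classical members are, at $\ell$, extensions of $1$ by $\epsilon$. By density $(\rho(\tau)-1)^2=0$ and $(\rho(\phi)-\ell)(\rho(\tau)-1)=0$. If $B(\tau)=1$ and $u=A(\tau)-1$, it follows that
\begin{equation}\label{tame}
\begin{gathered}
\rho(\tau)-1=\mat u1{-u^2}{-u},\qquad C(\phi)=(D(\phi)-\ell)u,\\
y_g=(A(g)-D(g))u+C(g)-B(g)u^2 .
\end{gathered}
\end{equation}

By \cite{Maj}, the local ring $\OO_x$ is a discrete valuation ring with uniformizer $s$. For $h\in\OO_x$ write $h'=\frac{dh}{ds}(0)$. We need the following form of Kisin's theorem.

\begin{lem}[{\cite{Ki}, \cite[Lemme 6]{BC06}, \cite[Theorem 3.3.3]{BC09}}]\label{kisin}
Let $\rho:G\to GL_2(\OO_x)$ be continuous with trace $T$, and put $E=\OO_x/s^2$. There is an $E$-linear $G_{\Q_p}$-equivariant map
\[
\pi:(\rho\otimes\langle\epsilon\rangle^{s/2})\otimes E\to(B^+_{cris}\otimes E)^{\varphi=U_p}
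\]
that is nonzero modulo $s$.
\end{lem}

\begin{lem}\label{derivative}
We have $v(y_{g_0}')=2-m$ and $v(y_\sigma')=2-m-\nu+v(c(\phi))$. In particular $v(y')\ge2-m-\nu$, with equality if and only if $\ell$ is not exceptional.
\end{lem}

\begin{proof}
The pseudocharacter $T$ is generically irreducible. As in \cite[\S2]{BC06}, it is the trace of some $\rho:G\to GL_2(\OO_x)$ with $\rho(\sigma)=\mathrm{diag}(-1,1)$ and $\rho\equiv\mat\epsilon b01\pmod s$, where the cocycle $b$ is nonzero. Let $e_1,e_2$ be the basis and take $\pi$ as in Lemma \ref{kisin}. We use the exact sequence
\[
0\to\Q_pt\to(B_{cris}^+)^{\varphi=p}\xrightarrow{\ \theta\ }\mathbb C_p\to0 .
\]
Its connecting map sends $\log_p\alpha$ to the Kummer class of $\alpha\in\Z_p^\times$.

Modulo $s$, the element $\pi(e_1)$ is a multiple of $t$. It is nonzero, because the middle term has no invariants. Scale $\pi$ so that it is $t$. Then $\lambda=\pi(e_2)\bmod s$ satisfies $g\lambda=\lambda+b(g)t$. So $b|_{G_{\Q_p}}$ is the image of $\theta(\lambda)\in\Q_p$. Since $H^1(G,\Q_p(1))$ is spanned by $p$ and $\ell$, the class of $b$ is a multiple of that of $\ell$. We may therefore rescale the basis so that $B(\tau)=1$. Then $b$ is a $\Z_p^\times$-multiple of the class of $\ell$, and
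\[
v(\theta(\lambda))=v(\log_p\ell)=m.
\]

The cocycle $\epsilon^{-1}C'$ vanishes at $\sigma$, and it is unramified at $\ell$ by \eqref{tame}. So it equals $\gamma c$ for some $\gamma\in\Q_p$. By \eqref{tame},
\[
y_{g_0}'=\gamma c(g_0),\qquad y_\sigma'=-2u',\qquad(1-\ell)u'=\ell\gamma c(\phi).
\]
It remains to prove that $v(\gamma)=2-m$. Write
\[
\rho\otimes\langle\epsilon\rangle^{s/2}\equiv
\begin{pmatrix}\epsilon(1+sa_1)&b+sb_1\\ s\epsilon\gamma c&1+sd_1\end{pmatrix}\pmod{s^2}.
\]
Taking determinants gives $a_1+d_1-\gamma bc=\log\epsilon$. Write $\pi(e_1)=t(1+sx_1)$ and $\pi(e_2)=\lambda+sx_2$, with $tx_1,x_2\in B_{dR}^+$. For $g\in G_{\Q_p}$, equivariance says
\[
gx_1=x_1+a_1+\gamma c\lambda/t,\qquad gx_2=x_2+d_1\lambda+btx_1+b_1t ,
\]
where the cochains are evaluated at $g$. The element $\lambda$ is a unit of $B_{dR}^+$, and $g\lambda^{-1}\equiv\lambda^{-1}-bt\lambda^{-2}\pmod{t^2}$. Therefore
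\[
(g-1)\Big(\frac{x_1}\lambda+\frac{x_2}{\lambda^2}\Big)\equiv\frac{\gamma c(g)}t+\frac{\log\epsilon(g)}{\theta(\lambda)}\pmod{tB_{dR}^+}.
\]
As $H^1(\Q_p,tB_{dR}^+)=0$, the cocycle $\gamma c/t$ is cohomologous to $-\log\epsilon/\theta(\lambda)$. Kato's description of the dual exponential as the coefficient of $\log\epsilon$ \cite[II, Theorem 1.4.1]{Ka} now gives $v(\exp^*(\gamma c))=-m$.

By Bloch--Kato \cite[Theorem 4.2]{BK}, for $p\ge5$ the exponential maps $p^2\Z_p\subset\Q_p=D_{dR}(\Q_p(2))$ onto $H^1(\Q_p,\Z_p(2))$. By Tate duality, $\exp^*$ maps $H^1(\Q_p,\Z_p(-1))$ onto $p^{-2}\Z_p$. Thus $v(\exp^*c)=-2$ and $v(\gamma)=2-m$.
\end{proof}

The last ingredient is the Eisenstein ideal in weights $2$ and $0$. Let $\TT\subset\mathrm{End}(M)$ be the $\Z_p$-algebra generated by the $T(g)$. Let $I$ be its ideal generated by the $T(g)-1-\epsilon(g)$.

\begin{lem}\label{mazur}
Some $\eta_2\in p^\nu+I$ kills $V_2$. The element $y$ generates the image of $I$ in $\mathrm{End}(V_2)$, and $v(\det(y\mid V_2))=\nu$.
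\end{lem}

\begin{proof}
Mazur proved that the Eisenstein ideal of the cuspidal Hecke algebra over $\Z_p$ has index $p^\nu$ \cite[II.9.7]{Maz}. So $V_2=0$ if $\nu=0$. If $\nu>0$, he proved that the ideal is locally generated by $T_q-1-q$ whenever $q\not\equiv1\pmod p$ and $q$ is not a $p$-th power modulo $\ell$ \cite[II.16.1, II.18.10]{Maz}. By Chebotarev's theorem, $y_\sigma=T(\sigma\tau)-1-\epsilon(\sigma\tau)$ is a limit of such generators. So it is a generator, and the lemma follows.
\end{proof}

\begin{lem}\label{hida}
Some $\eta_0\in p^{m-1}+I$ kills $V_0$. In particular $V_0=0$ if $m=1$. If $\ell$ is not exceptional, then $y$ generates the image of $I$ in $\mathrm{End}(V_0)$, and $v(\det(y\mid V_0))\le m-1$.
\end{lem}

\begin{proof}
Assume $n_0>0$. The space $V_0$ is the fibre at $\varpi=0$ of a module of Hida families, free of rank $n_0$ over the Iwasawa algebra $\Z_p[[\varpi]]$. Twist its pseudocharacter to have determinant $\epsilon$ and reduction $1+\omega$, and again call it $T$. Let $\HH$ be the $\Z_p[[\varpi]]$-algebra generated by the values of $T$, and let $I_\HH$ be the ideal generated by the $T(g)-1-\epsilon(g)$. The ring $\HH$ is local, reduced, finite and torsion free. It has generic rank $n_0$, by multiplicity one in weight $p-1$.

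Write $\rho=\mat ABCD$ over the total ring of fractions, with $\rho(\sigma)=\mathrm{diag}(-1,1)$. The elements $A(g)-\epsilon(g)$ and $D(g)-1$ generate $I_\HH$, and the products $B(g)C(g')$ lie in $I_\HH$. The $B(g)$ span a finite faithful $\HH$-module $\mathcal B$. For these facts see \cite[\S2]{BC06}. The ordinary line is the line fixed by $\sigma$. Thus $B$ vanishes on $G_{\Q_p}$, and the values of $D-1$ on inertia at $p$ generate $(\varpi)$. In particular $\HH/I_\HH$ is a quotient of $\Z_p$.

Modulo $I_\HH\mathcal B$, the function $B$ is a cocycle with values in $(\mathcal B/I_\HH\mathcal B)(1)$ that is trivial at $p$. By Kummer theory, a class in $H^1(G,\Z/p^j(1))$ that is trivial at $p$ is a multiple of the class of $\ell$. Taking $j=1$ and using Nakayama's lemma, we see that $B(\tau)$ generates $\mathcal B$. Rescale so that $B(\tau)=1$. Then $\rho$ has entries in $\HH$, the values of $C$ lie in $I_\HH$, and \eqref{tame} holds with $u\in I_\HH$. If $\HH/I_\HH$ surjects onto $\Z/p^j$, then $\ell$ is a $p^j$-th power in $\Q_p$, so $j\le m-1$. Hence $p^{m-1}\in I_\HH$, which gives $\eta_0$.

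Suppose that $\ell$ is not exceptional. We claim that $I_\HH=(\varpi,y)$. Let $\chi:I_\HH\to\F_p$ be an $\HH$-linear map killing $\varpi$ and $y$. The cocycle $\omega^{-1}\chi(C)$ vanishes at $\sigma$ and $\tau$, so it equals $jc\bmod p$ for some $j\in\F_p$. By \eqref{tame},
\[
\ell jc(\phi)=(1-\ell)\chi(u),\qquad\chi(y_{g_0})=jc(g_0),\qquad\chi(y_\sigma)=-2\chi(u).
\]
If $\nu=0$, these give $j=0$ and then $\chi(u)=0$. If $\nu>0$, they give $\chi(u)=0$ and then $j=0$, because $c(\phi)$ is a unit. So $\chi(D-1)$ is a homomorphism $G\to\F_p$ unramified at $p$ and $\ell$, and it vanishes. From $AD-BC=\epsilon$ we get $\chi(A-\epsilon)=0$. Thus $\chi=0$, and the claim follows.

By Nakayama's lemma, $\HH=\Z_p[[\varpi]][y]$. Comparing ranks, $\HH$ is the quotient of $\Z_p[[\varpi]][Y]$ by the characteristic polynomial of $y$. So $\HH/I_\HH=\Z_p/\det(y\mid V_0)$, and this ring is killed by $p^{m-1}$.
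\end{proof}

We can now write down the curve. By Proposition \ref{module}(b), the characteristic polynomial of any $y_g$ on $M$ is independent of $s$ modulo $p$. It is therefore congruent to $Y^n$ modulo $p$. In particular
\begin{equation}\label{small}
v(y_g)\geq1/n\quad\text{on }X|_\Omega .
\end{equation}
Let $F(Y,s)$ be the characteristic polynomial of $y$ on $M$, and let $H(Y)$ be that of $y$ on $V_2\oplus V_0$. By Proposition \ref{module}(b) and (c),
\begin{equation}\label{curve}
F=YH(Y)-ps\,W(Y,s),\qquad W\in R'[Y],\qquad W\equiv\beta\pmod{(p,Y)},
\end{equation}
where $\beta=W(0,0)\in\Z_p$. Differentiating $F(y,s)=0$ at $x$ gives
\begin{equation}\label{beta}
p\beta=H(0)\,y'.
\end{equation}

\begin{thm}\label{smooth}
Suppose that $\ell$ is not exceptional. Then $\beta\in\Z_p^\times$ and $v(H(0))=\nu+m-1$. The locus $X$ is an affinoid open of $\C(\ell)$, finite flat of degree $n$ over $\{|1+s|=1\}$. The function $y$ is an isomorphism from $X$ onto $Z_0=\{Y:|Y^n+\beta p|=|p|\}$.
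\end{thm}

\begin{proof}
By \eqref{beta} and Lemmas \ref{derivative}, \ref{mazur} and \ref{hida},
\[
1\le v(p\beta)\le\nu+(m-1)+(2-m-\nu)=1 .
\]
This proves the first assertion.

It follows that $F$ is an Eisenstein polynomial over the discrete valuation ring $R'_{(p)}$. So $R'_{(p)}[y]$ is a discrete valuation ring with residue field $\F_p(s)$, and $M_{(p)}$ is free of rank one over it. The operator $U_p/p$ commutes with $y$, so it belongs to this ring. Its norm modulo $p$, which is $\delta$, is then an $n$-th power in $\F_p(s)$. Since $\deg\delta\le n$ and $\delta(-1)=0$, the polynomial $\delta$ is a constant times $(1+s)^n$. Hence $\Omega=\{|1+s|=1\}$, and $X=X|_\Omega$ by the last assertion of Proposition \ref{module}.

Let $Z=\mathrm{Sp}\,R'[1/p][Y]/(F)$. By \eqref{curve} we can write
\[
F=Y^n-\beta p\,(s+E(Y,s)),\qquad E\in(p,Y)R'[Y].
\]
On $Z$ we have $|Y|<1$, so $|Y^n/\beta p-s|<1$, and $Y$ maps $Z$ to $Z_0$. Conversely, $|Y|\le|p|^{1/n}$ on $Z_0$. So $s\mapsto Y^n/\beta p-E(Y,s)$ is a contraction on the set of $s\in\OO(Z_0)$ with $|s-Y^n/\beta p|\le|p|^{1/n}$. Its fixed point defines the inverse map. Thus $Z\cong Z_0$. This is a closed disc with finitely many open discs removed, so it is smooth and geometrically connected.

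The module $M[1/p]$ is torsion free of rank one over the Dedekind domain $\OO(Z)$. Every Hecke operator commutes with $y$, hence lies in $\OO(Z)$. So $X=Z$.

Finally, $X$ is open in the union of the $\ell$-new components. Any other component of $\C(\ell)$ can meet $X$ only where $y=0$, that is, at $x$. Since $x$ is a smooth point \cite{Maj}, no other component meets $X$.
\end{proof}

\begin{cor}\label{fields}
Suppose that $\ell$ is not exceptional.
\begin{enumerate}
\item[(1)] The irreducible component of $\C(\ell)$ through $E_2^{crit_p}$ contains the critical refinements of all the weight $2$ newforms counted by $n_2$.
\item[(2)] Let $k>2$ be an integer with $k\equiv2\pmod{p-1}$ and $k\not\equiv1,2\pmod p$. Exactly $n$ newforms of weight $k$ satisfy $a_q\equiv1+q$, $a_\ell\equiv1$ and $v(a_p)=1$. They are conjugate over $\Q_p$, and the coefficients of each generate a totally ramified extension of $\Q_p$ of degree $n$.
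\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds because $X$ is irreducible. In (2) we have $k\ge6$, so the points of $X$ of weight $k$ are classical and old at $p$. They correspond to the roots of $F(Y,k-2)$, which is an Eisenstein polynomial by \eqref{curve}.
\end{proof}

\section{The disc over which the family through $E_2^{crit_p}$ is \'etale}

We first check that the family cannot leave $X$.

\begin{lem}\label{section}
A section through $x$ over a disc $v(s)\ge r'$, with $r'\ge0$, has image in $X$. There is no such section for $r'=0$. In particular $r\ge0$.
\end{lem}

\begin{proof}
The image lies in the unique component through $x$, which is $\ell$-new. The residual pseudocharacter and the sign of $U_\ell/\langle\ell\rangle^{s/2}$ are constant on the disc. The function $U_p$ has no zero, so its valuation is constant too. Hence the image is in $X$. By Proposition \ref{module}, $X$ has no point with $s=-1$.
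\end{proof}

\begin{thm}\label{radius}
Parts (i) and (ii) of Theorem A hold, together with its last assertion.
\end{thm}

\begin{proof}
Suppose first that $\ell$ is not exceptional. If $\nu+m=1$, then $H(0)$ is a unit, so $n=1$. By Theorem \ref{smooth}, $X$ maps isomorphically onto $\{|1+s|=1\}$, which contains the disc $v(s)>0$. Lemma \ref{section} completes this case.

Now let $\nu+m\geq2$, so that $n\ge2$. The roots of $H$ are the values of $y$ at the weight $2$ points $x'\neq x$ of $X$. By Lemmas \ref{mazur} and \ref{hida}, $v(y(x'))=\min_qv(T_q(x')-1-q)$. So $\mu$ is the largest valuation of a root of $H$. Thus $\mu\ge1/(n-1)$. Equality holds when $\nu+m=2$, because $H$ is then Eisenstein.

Put $r_1=\nu+m-2+\mu$. As $\mu>1/n$, the disc $v(Y)\geq\mu$ lies in $Z_0$, which we identify with $X$. On $X$ we have $s=YH(Y)/pW$ and $|W|=1$. On the open disc $v(Y)>\mu$, the function $s/Y$ therefore has constant valuation $\nu+m-2$. So $s$ maps this disc isomorphically onto the disc $v(s)>r_1$. This gives the family, and the \'etaleness of $\C(\ell)$ along it.

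Suppose that the section extended to $v(s)\ge r_1$. Its image would lie in $X$, where $y$ vanishes only at $x$. So $y/s$ would have no zero, and its valuation would be the constant $v(y')=2-m-\nu$. The image of the section would then be the whole disc $v(Y)\ge\mu$. But this disc contains a nonzero root of $H$, which is a second point with $s=0$. This is a contradiction, and (ii) follows.

Finally, suppose that $\ell$ is exceptional and $m=1$. Then $\nu=1$ and $V_0=0$, so $v(H(0))=1$. Lemma \ref{derivative} gives $v(y')\ge1$, so $p\mid\beta$ by \eqref{beta}. Let $\Lambda=\Z_p[[s]]$, which contains $R'$. By \eqref{curve}, the constant coefficient of $F$ lies in $p^2s\Lambda$, and the coefficient of $Y$ lies in $p\Lambda^\times$. So $p^{-2}F(pY,s)$ lies in $\Lambda[Y]$, and $Y=0$ is a simple root of it modulo $(p,s)$. By Hensel's lemma, $F$ has a root in $ps\Lambda$ that is simple at every point of the disc $v(s)>0$. Its eigenline is a Hecke stable direct summand of $M$ over this disc. It defines a section through $x$ whose image is open in $X$.

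On this section, \eqref{small} shows that the Taylor coefficients of $y_{g_0}$ have positive valuation. As $v(y'_{g_0})=1$, we get $y_{g_0}\in ps\Lambda^\times$. So $y_{g_0}$ vanishes only at $x$, and as before no other component of $\C(\ell)$ meets the section. Lemma \ref{section} completes the proof.
\end{proof}

For the remaining primes we do not know that one operator generates the Hecke algebra. The following argument avoids this question.

\begin{thm}\label{bounds}
For every prime $\ell\neq p$,
\[
m-2+\tfrac1n\le r\le\nu+2m-2 .
\]
In particular part (iii) of Theorem A holds.
\end{thm}

\begin{proof}
Suppose that the section exists over $v(s)\ge r'$ with $r'>0$. By \eqref{small} and Cauchy's estimate, $v(y_{g_0}')+r'\geq1/n$. Together with Lemmas \ref{derivative} and \ref{section}, this gives the lower bound.

Let $\eta=\eta_2\eta_0\in\TT$. By Proposition \ref{module}(c), $\eta$ maps $(M/sM)[1/p]$ into the line of constants, on which it acts as $p^{\nu+m-1}$. This eigenvalue is simple, so it lifts to an eigenline of $\eta$ in $M\otimes_{R'}\Q_p[[s]]$. Let $\mathcal E$ be the ring of $R'$-linear endomorphisms of $M$ that commute with the Hecke operators. It acts on the eigenline through a homomorphism $\chi:\mathcal E\to\Q_p[[s]]$, which gives the Taylor expansion of the family. For $h\in\mathcal E$, the constant term $h(x)$ of $\chi(h)$ lies in $\Z_p$.

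The operator $(h-h(x))\eta$ kills $M/sM$, so it equals $sh_1$ for some $h_1\in\mathcal E$. Put $\xi=s/\chi(\eta)$, which is a uniformizer of $\Q_p[[s]]$. Then
\[
\chi(h)=h(x)+\xi\,\chi(h_1).
\]
Iterating gives $\chi(\mathcal E)\subset\Z_p[[\xi]]$. So $\chi$ defines a map from the disc $v(\xi)>0$ to $X$, with weight $s=\xi\,\chi(\eta_2)\chi(\eta_0)$.

If $h\in\TT$, then $h_1\in p\mathcal E$ by Proposition \ref{module}(b). Hence
\[
\chi(\eta_2)\in p^\nu+p\xi\Z_p[[\xi]],\qquad\chi(\eta_0)\in p^{m-1}+p\xi\Z_p[[\xi]].
\]
On the disc $v(\xi)>m-1$ these two functions have constant valuations $\nu$ and $m-1$, because $\nu\le m$. So $s$ maps this disc isomorphically onto the disc $v(s)>\nu+2m-2$, and the section exists there.
\end{proof}

{\bf Remark:} We can now verify Example A. For $p=5$, the field $K$ is obtained from $\Q(\mu_5)$ by adjoining a fifth root of $(1+\sqrt5)/2$. For suitable choices of $\sqrt5$, this unit is $8$ modulo $11$ and $19$ modulo $31$. Neither residue is a fifth power, so $11$ and $31$ are not exceptional. They have $\nu=m=1$, with $n_2=1$ and $n_2=2$ respectively \cite{Maz}. For $\ell=7$ we have $\nu=0$, $m=2$ and $\dim S_4(\Gamma_0(7))=1$, so $n=2$. For $\ell=2$ we have $\nu=0$ and $m=1$. The case $\ell=11$ attains the upper bound $3m-2$.\\

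We end with the case that remains. What is the exact value of $r$ when $\ell$ is exceptional and $\ell\equiv1\pmod{p^2}$? The formula in (ii) does not extend to exceptional primes as it stands: for $m=1$ it would give $1/n_2$, whereas the true value is $0$.

\begin{thebibliography}{99}
\bibitem{Be} J. Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).
\bibitem{BC06} J. Bella\"iche and G. Chenevier, \emph{Lissit\'e de la courbe de Hecke de $GL_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu 5 (2006).
\bibitem{BC09} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{Ber} J. Bergdall, \emph{Upper bounds for constant slope $p$-adic families of modular forms}, arXiv:1708.03663.
\bibitem{BGR} S. Bhattacharya, E. Ghate and S. Rozensztajn, \emph{Reductions of Galois representations of slope 1}, J. Algebra 508 (2018).
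\bibitem{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.
\bibitem{Bu04} K. Buzzard, \emph{On $p$-adic families of automorphic forms}, Modular curves and abelian varieties, Progr. Math. 224, 2004.
\bibitem{Bu07} K. Buzzard, \emph{Eigenvarieties}, $L$-functions and Galois representations, LMS Lecture Note Ser. 320, 2007.
\bibitem{CE} F. Calegari and M. Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. 160 (2005).
\bibitem{Ch} G. Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. 126 (2005).
\bibitem{CM} R. Coleman and B. Mazur, \emph{The eigencurve}, Galois representations in arithmetic algebraic geometry, LMS Lecture Note Ser. 254, 1998.
\bibitem{CST} R. Coleman, G. Stevens and J. Teitelbaum, \emph{Numerical experiments on families of $p$-adic modular forms}, Computational perspectives on number theory, AMS/IP Stud. Adv. Math. 7, 1998.
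\bibitem{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).
\bibitem{GK} E. Ghate and A. Kumar, \emph{Reductions of Galois representations and the theta operator}, arXiv:1906.10364.
\bibitem{Hi} H. Hida, \emph{Galois representations into $GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. 85 (1986).
\bibitem{Ka} K. Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{dR}$, I}, Lecture Notes in Math. 1553, 1993.
\bibitem{Ki} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem{Maj} D. Majumdar, \emph{Geometry of the eigencurve at critical Eisenstein series of weight 2}, J. Th\'eor. Nombres Bordeaux 27 (2015), 183--197.
\bibitem{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\end{thebibliography}

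\end{document}
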